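\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}
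\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Entropy and primitivity of Coxeter pseudo-automorphisms]{Entropy and primitivity of the Coxeter pseudo-automorphisms on blowups of products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\frac1p+\frac1q+\frac1r<1$, Perroni and Zhang realized the Coxeter element of $W(T_{p,q,r})$ by a pseudo-automorphism of a point blowup of $(\PP^{r-1})^{p-1}$. We prove that all these maps have positive topological entropy, and that they are primitive exactly when $p$ and $r$ are coprime. In the coprime case no iterate preserves a nontrivial foliation. In general, every nonzero invariant foliation contains the fibres of an anticanonical map whose image has dimension $\gcd(p,r)-1$.
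\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.

A {\it pseudo-automorphism} of a smooth projective variety $X$ is a birational self-map which is an isomorphism in codimension one. It is {\it primitive} if it does not permute the fibres of any dominant rational map $X\dashrightarrow B$ with $0<\dim B<\dim X$. A {\it distribution} is a saturated subsheaf of $T_X$, and it is {\it nontrivial} if it is neither $0$ nor $T_X$. Fibrations and singular foliations give distributions.

Fix integers $p,q\ge2$ and $r\ge3$ with $\frac1p+\frac1q+\frac1r<1$, and put
$$n=(p-1)(r-1),\qquad g=\gcd(p,r).$$
Let $w$ be a Coxeter element of $W(T_{p,q,r})$, with spectral radius $\lambda(w)>1$. Perroni and Zhang \cite[Theorem 1.1]{PZ} constructed a blowup $X$ of $(\PP^{r-1})^{p-1}$ at $q+r$ points of a cuspidal curve, and a pseudo-automorphism $f_w$ of $X$ with $f_w^*=w$. Its first dynamical degree is therefore $\lambda(w)$. We strengthen their theorem as follows, for every triple $(p,q,r)$.

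\begin{theorem}\label{ThA}
The pseudo-automorphism $f_w$ has the following properties.
\begin{itemize}
\item[(1)] Its topological entropy satisfies $h(f_w)\ge\log\lambda(w)>0$.
\item[(2)] The linear system $|{-}K_X/g|$ defines an $f_w$-equivariant rational map $\Theta$ whose image has dimension $g-1$.
\item[(3)] Every nonzero distribution preserved by a positive power of $f_w$ contains $\Ker d\Theta$.
\end{itemize}
In particular, $f_w$ is primitive if and only if $\gcd(p,r)=1$. In that case no positive power of $f_w$ preserves a nontrivial distribution.
\end{theorem}

The following special cases are immediate.

\begin{corollary}
\begin{itemize}
\item[(1)] If $p=2$ and $n$ is even, then $f_w$ is a pseudo-automorphism of positive entropy on a point blowup of $\PP^n$, and none of its positive powers preserves a nontrivial foliation.
\item[(2)] If $p=2$ and $n$ is odd, then $f_w$ preserves exactly one nontrivial foliation, the one defined by $|{-}K_X/2|$.
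\item[(3)] If $\{p,q,r\}=\{2,3,7\}$, then $f_w$ is primitive. Thus the Lehmer number is the first dynamical degree of primitive pseudo-automorphisms in dimensions $6$ and $12$.
\item[(4)] If $\{p,q,r\}=\{2,4,5\}$, then $f_w$ is primitive unless $q=5$. If $\{p,q,r\}=\{3,3,4\}$, it is primitive unless $q=4$.
\end{itemize}
\end{corollary}

For $n=2$ the maps $f_w$ are the surface automorphisms of \cite{BK} and \cite{Mc07}, and invariant foliations on surfaces are classified in \cite{CF}.

For $n=3$, the equality $h(f_w)=\log\lambda(w)$ and the invariant pencil of quadrics are in \cite[\S4]{PZ}. The invariant system $|{-}K_X/3|$ for $p=r=3$ appears in \cite[\S5]{PZ}.

For $n\ge4$, both \cite{PZ} and the explicit construction of Bedford, Diller and Kim \cite{BDK} give the first dynamical degree but no lower bound for the entropy. The general inequality between entropy and dynamical degrees goes the other way \cite{DS}. We do not determine the exact entropy in these dimensions.

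The closest precedent for part (3) is due to Bedford, Cantat and Kim \cite{BCK}. They found a different family of pseudo-automorphisms, on blowups of $\PP^3$, without invariant foliations. Oguiso and Truong \cite{OT} found a primitive automorphism of a rational threefold, which does preserve a foliation.

Several of our tools have earlier sources. The invariant surface used for (1) extends the quadric cone of \cite[\S4]{PZ}, and is built from three concurrent lines as in \cite{Mc07}. The bivector in \ref{bivector} is a cuspidal analogue of the Feigin--Odesskii brackets \cite{FO}. We bound its rank by the Euclidean algorithm known from the index of parabolic subalgebras \cite{DK} and from vector bundles on a cuspidal cubic \cite{BD}. The constructions of Section \ref{small} are suggested by the description of point blowups as moduli spaces of bundles on Gale dual surfaces \cite{Mu}, \cite{CCF}.

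Section \ref{pre} introduces coordinates on $X$ and constructs the bivector and the anticanonical sections. Section \ref{main} states a more general result, Theorem \ref{ThB}, whose entropy bound is proved in Section \ref{entropy}. In Section \ref{large} we reduce the rest to the existence of certain test varieties, and construct them as surfaces when $q\ge4$ or $p,q\ge3$. The remaining cases need Hilbert schemes of two or three points and are treated in Section \ref{small}, which ends with the proof of Theorem \ref{ThA}.

\section{Preliminaries}\label{pre}

\begin{setup}\label{weyl}
{\rm Weyl groups and markings}
\end{setup}

Let $C$ be the cuspidal curve of arithmetic genus one, with an affine coordinate $t$ on its smooth locus. Adding coordinates identifies $\Pic^0(C)$ with $\C$. Embed $C$ in $(\PP^{r-1})^{p-1}$ by $p-1$ line bundles of degree $r$, and let $X$ be the blowup at $q+r$ distinct smooth points of $C$. Then $\Pic X$ has the usual basis $h_i,e_j$, and
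$$-K_X=r\sum h_i-(n-1)\sum e_j,\qquad n-1=pr-p-r.$$
In particular $K_X$ is divisible by $g$. Set $h_i^2=r-2$, $h_i\cdot h_j=r-1$ for $i\ne j$, and $e_j^2=-1$, all other products being zero. Then $L=K_X^\perp$ is the root lattice of type $T_{p,q,r}$, with simple roots
$$h_{i+1}-h_i,\qquad h_1-e_1-\dots-e_r,\qquad e_j-e_{j+1}$$
and Weyl group $W$. Restriction to $C$ gives the {\it marking} $\rho:L\to\C$.

We use the following facts from \cite[Theorem 3.1, Propositions 4.2 and 5.1]{PZ}. Suppose that $\rho$ vanishes on no root. Then each $u\in W$ is induced by a pseudo-isomorphism from $X$ to the blowup with marking $\rho\circ u$. This map is composed of relabellings of the points, permutations of the factors, and standard Cremona involutions. If moreover $\rho$ is the inner product with an eigenvector $v$ of $w\in W$, an affine change of $t$ identifies the target of $w$ with $X$, and one obtains $f_w$. The map in Theorem \ref{ThA} arises in this way from the eigenvalue $\lambda(w)$.

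We call $\rho$ {\it regular} if it vanishes on no root and on no nonzero isotropic vector of $L$. The second condition is automatic when the eigenvalue of $v$ is not a root of unity. Indeed, $\Ker\rho$ is then orthogonal to the Galois conjugates of $v$. These include eigenvectors for $\lambda(w)^{\pm1}$, which span a hyperbolic plane, so $\Ker\rho$ is negative definite. From now on $\rho$ is regular.

\begin{setup}\label{matrix}
{\rm Matrix coordinates}
\end{setup}

Choose coordinates $(y_{i1}:\dots:y_{ir})$ on the $i$-th factor so that the first $r$ points are the vertices and the cusp is $(1:\dots:1)$. By the group law on $C$, there are constants $a_1,\dots,a_p,b_1,\dots,b_r$ such that $C$ is given by
$$y_{ij}=\frac{t+a_i+b_j}{t+a_p+b_j}.$$
Write $y_{ij}=x_{ij}/x_{pj}$. Let $Y$ be the space of $p\times r$ matrices $x$ with at most one zero in each row and each column, modulo scaling of rows and columns. It is an open subset of the blowup at the first $r$ points. Indeed, near $x_{pj}=0$ we can normalize $x_{pl}=1$ for $l\ne j$ and $x_{ij}=1$ for $i<p$, and then $y_{il}/y_{ij}=x_{pj}x_{il}$.

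Put $D_{ij}=\{x_{ij}=0\}$. The remaining $q$ points are the matrices
$$P_k=(a_i+b_j+c_k)_{i,j},\qquad 1\le k\le q,$$
and we denote their exceptional divisors by $E_k$. The standard Cremona involution exchanges the first and last rows.

Let $H,A_i,B_j,C_k$ be the standard basis of $\Z^{1,p+q+r}$, and put
$$\ell_1=H-\sum A_i,\qquad\ell_2=H-\sum B_j,\qquad\ell_3=H-\sum C_k.$$
The assignment
\begin{equation}\label{embed}
D_{ij}\mapsto H-A_i-B_j,\qquad E_k\mapsto C_k
\end{equation}
is an isometric embedding of $\Pic X$. It identifies $L$ with $\langle\ell_1,\ell_2,\ell_3\rangle^\perp$, and $\rho$ with the restriction of
$$H\mapsto0,\qquad A_i\mapsto a_i,\qquad B_j\mapsto b_j,\qquad C_k\mapsto c_k.$$
Hence regularity is symmetric in the three lists $(a_i),(b_j),(c_k)$ and passes to sublists. It implies that each list has distinct entries and that $a_i+b_j+c_k\ne0$.

On a blowup of a surface we give an exceptional curve the name of its centre.

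\begin{lemma}\label{plane}
Let $A_1,\dots,A_p,B_1,\dots,B_r\in\PP^2$ be distinct points such that the lines $A_iB_j$ are distinct, and let $x_{ij}$ be equations of these lines. Then $(x_{ij})$ defines a morphism $\iota$ from the blowup of the points to $Y$, with $\iota^*D_{ij}=H-A_i-B_j$. It is birational if $(p,r)=(2,3)$.

Suppose that $s$ is not a centre, and lies neither on the line $A_1A_2$ nor on the conic through $A_1,A_2,B_1,B_2,B_3$. Then the fibre of $\iota$ through $s$ is the reduced point $s$.
\end{lemma}

\begin{proof}
Two lines in the same row or column become disjoint on the blowup, which gives the first claim. Let $(p,r)=(2,3)$. The class $\iota^*h_1=3H-A_1-2A_2-\sum B_j$ has square one, so $\iota$ is birational. Its ramification divisor has class
$$K+\sum_{i,j}(H-A_i-B_j)=3H-2A_1-2A_2-\sum B_j,$$
so it comes from the union of the line and the conic. In general, compose $\iota$ with the projection to the upper left $2\times3$ block.
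\end{proof}

\begin{setup}\label{good}
{\rm Surfaces with a cuspidal anticanonical curve}
\end{setup}

Let $\bar S$ be a smooth rational surface with $K_{\bar S}^2=0$ and a cuspidal curve $C\in|{-}K_{\bar S}|$, of class $\delta$. We call $S=\bar S\setminus C$ {\it good} if the restriction map $\rho:\delta^\perp\to\Pic^0(C)$ is nonzero on $\delta$ and on all vectors of square $-2$. The {\it degree} of a line bundle on $S$ is the intersection number of any extension to $\bar S$ with $\delta$.

Let $\omega$ be the $2$-form with a simple pole along $C$ and residue $dt$. Its periods on $H_2(S,\Z)=\delta^\perp$ are the values of $\pm2\pi i\rho$; see \cite{Lo} and \cite[\S5]{Sa}.

\begin{lemma}\label{key}
Let $S$ be good.
\begin{itemize}
\item[(1)] Every curve on $S$ has positive degree. Hence a nonzero section of a line bundle of degree zero vanishes nowhere, and $H^0(S,\OO)=\C$.
\item[(2)] $H^0(S,T_S\otimes\cN)=0$ for every line bundle $\cN$ of degree zero.
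\item[(3)] Suppose that a first order deformation of $(\bar S,C)$, with $C$ remaining cuspidal, is trivial on $S$. Then the derivative of $\rho$ is a multiple of $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) An irreducible curve on $\bar S$ disjoint from $C$ lies in $\Ker\rho$. By adjunction and the Hodge index theorem, it has square $-2$ or its class is a multiple of $\delta$. Both are excluded.

(3) Under a trivialization, $\omega$ becomes $(1+c\epsilon)\omega$, where $c$ is constant by (1). Now take periods.

(2) Let $\xi$ be a vector field on $S$. Then $d(i_\xi\omega)$ is a constant multiple of $\omega$. Since $\omega$ has a nonzero period, $i_\xi\omega$ is closed. As $H^1(S,\C)=0$, the algebraic de Rham theorem shows that $i_\xi\omega$ is the differential of a regular function. So $\xi=0$.

It remains to show that $\cN$ is trivial if $T_S\otimes\cN$ has a nonzero section. Extend $\cN$ to $\bar S$ so that the section is regular. The fibre class $F$ of any ruling of $\bar S$ then satisfies $\cN\cdot F\ge-2$. Fix one such $F$. For $\beta\in2\delta^\perp$ put
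$$F'=F+2\beta-(F\cdot\beta+\beta^2)\delta.$$
Then $F'^2=0$, $F'\cdot\delta=2$ and $F'\equiv F \pmod 2$, and $h^0(F')\ge2$ by Riemann--Roch.

We claim that $F'$ is nef. Otherwise $F'\cdot G<0$ for a $(-1)$-curve $G$. Then $F'-2G\in\delta^\perp$ has nonnegative square, which forces $F'=2G+\delta$. Thus $F\equiv\delta\pmod2$. This is impossible, because $F$ is orthogonal to some $(-1)$-curve.

So $F'$ is also the fibre class of a ruling, and $\cN\cdot F+2\cN\cdot\beta\ge-2$ for all $\beta$. Hence $\cN$ is orthogonal to $\delta^\perp$, that is, $\cN\in\Z\delta$.
\end{proof}

\begin{setup}\label{bivector}
{\rm A bivector and the anticanonical system}
\end{setup}

Put $\alpha_{ik}=1/(a_i-a_k)$ and $\beta_{jl}=1/(b_j-b_l)$, with $\alpha_{ii}=\beta_{jj}=0$. The formula
$$\sigma(dx_{ij},dx_{kl})=(\alpha_{ik}+\beta_{jl})\,x_{il}x_{kj}$$
is invariant under scaling of rows and columns, so it defines a bivector $\sigma$ on $Y$. It is compatible with transposition and with passing to a block of the matrix.

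\begin{proposition}\label{sigma}
\begin{itemize}
\item[(1)] $\sigma$ extends to a section of $\bigwedge^2T_X$.
\item[(2)] The generic rank of $\sigma$ is at least $n-g+1$.
\item[(3)] The system $|{-}K_X/g|$ is nonempty, and the image of the associated map $\Theta$ has dimension at least $g-1$.
\end{itemize}
\end{proposition}

The proof of (2) applies to matrices of any size. In particular $\sigma\ne0$ on every block that contains a $2\times3$ or a $3\times2$ block.

\begin{proof}
(1) We must examine $\sigma$ at the $q$ blown-up points. Near such a point write $x_{ij}=z_{ij}e^{\epsilon_{ij}}$ with $z_{ij}=t+a_i+b_j$. A covector $\sum\zeta_{ij}\,d\log x_{ij}$ on $Y$ has zero row and column sums. So in $\sigma(d\log x_{ij},d\log x_{kl})$ we may drop any term which is independent of one of the four indices.

Since $z_{il}z_{kj}-z_{ij}z_{kl}=(a_i-a_k)(b_j-b_l)$, this expression equals
$$\Bigl(\alpha_{ik}+\beta_{jl}+\frac1{z_{kl}}-\frac1{z_{ij}}\Bigr)e^{\epsilon_{il}+\epsilon_{kj}-\epsilon_{ij}-\epsilon_{kl}}-(\delta_{ik}+\delta_{jl})\Bigl(\frac1{z_{kl}}-\frac1{z_{ij}}\Bigr),$$
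with Kronecker deltas. After dropping terms we are left with $\epsilon_{kl}/z_{ij}-\epsilon_{ij}/z_{kl}+O(\epsilon^2)$. Thus $\sigma$ is the wedge product of a constant field and the Euler field, plus a bivector vanishing to order two. Both lift to the blowup.

(2) Say that a matrix has {\it type} $(p,r)$ if it is block upper triangular with diagonal blocks of sizes $p$ and $r$. For $\Phi,\Phi'$ of types $(p,r)$ and $(p_0,r_0)$, consider the linear map on block lower triangular matrices
$$\partial_{\Phi,\Phi'}:\ U=\mat{U_1}{0}{U_2}{U_3}\longmapsto\Phi U-U\Phi'\quad\text{modulo the lower left block}.$$
Let $a,b$ be the diagonal matrices with entries $a_i,b_j$, and put $\Phi_x=\left(\begin{smallmatrix}a&x\\0&-b\end{smallmatrix}\right)$.

Let $x$ have nonzero entries, and let $\zeta$ be in the kernel of $\sigma$ at $x$. Then $\sigma(d\log x_{ij},\zeta)=\mu_i+\nu_j$ for some $\mu_i,\nu_j$. Define
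$$\eta_{lk}=\frac{\zeta_{kl}}{x_{kl}},\quad (U_1)_{ik}=\alpha_{ik}(x\eta)_{ik}-\delta_{ik}\mu_i,\quad (U_3)_{lj}=\beta_{lj}(\eta x)_{lj}+\delta_{lj}\nu_j.$$
We get $U_1x=xU_3$, $[a,U_1]=x\eta$ and $[b,U_3]=\eta x$. With $U_2=-\eta$, this says that $\partial_{\Phi_x,\Phi_x}U=0$. The identity matrix is a further solution, with $U_2=0$. Hence
\begin{equation}\label{corank}
\dim\Ker\sigma_x\le\dim\Ker\partial_{\Phi_x,\Phi_x}-1.
\end{equation}

From $\Phi$ of type $(p,r)$ we form the matrices
$$\mat{0}{(I_p\ \ 0)}{0}{\Phi}\ \text{ of type }(p,p+r),\qquad\mat{\Phi}{\binom{0}{I_r}}{0}{0}\ \text{ of type }(p+r,r).$$
Applying the same operation to $\Phi$ and $\Phi'$ does not change $\Ker\partial_{\Phi,\Phi'}$. For the first operation, the new equations say that $U_3$ is block lower triangular and solves the old equations, and they determine $U_1$ and $U_2$ from $U_3$. For the second, the roles of $U_1$ and $U_3$ are exchanged.

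Let $G$ be a $g\times g$ companion matrix of trace zero. Write $G=G_++G_-$ with $G_+$ strictly upper and $G_-$ strictly lower triangular. By the Euclidean algorithm, one and the same sequence of operations turns
$$\mat{G_+}{I_g}{0}{G_-}\quad\text{and}\quad\mat{s}{1}{0}{0}$$
into matrices $\Phi(G)$ of type $(p,r)$ and $\Phi'(s)$ of type $(p/g,r/g)$. Computing the kernels for the starting matrices, we find
\begin{equation}\label{euclid}
\Ker\partial_{\Phi(G),\Phi(G)}\cong\{U_1:GU_1=U_1G\},\qquad\Ker\partial_{\Phi(G),\Phi'(s)}\cong\Ker(G-s).
\end{equation}
The first space has dimension $g$.

The matrix $\Phi(G)$ is strictly upper triangular after reordering the basis. So the diagonal blocks of $\epsilon^{-1}\Phi(G)+\Phi_0$ have the distinct eigenvalues $a_i$ and $-b_j$ respectively. Consequently, for $\epsilon\ne0$,
\begin{equation}\label{perturb}
\Phi(G)+\epsilon\Phi_0\ \text{ is conjugate under }GL_p\times GL_r\text{ to some }\epsilon\Phi_x.
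\end{equation}
By semicontinuity, $\dim\Ker\partial_{\Phi_x,\Phi_x}\le g$ for general $x$. Now (2) follows from \eqref{corank}.

(3) Take $(p_0,r_0)=(p/g,r/g)$. Then $\partial_{\Phi,\Phi'}$ is a square matrix; let $\theta(\Phi,\Phi')$ be its determinant. Conjugating $\Phi$ by $(g_1,g_2)\in GL_p\times GL_r$ multiplies $\theta$ by $(\det g_1)^{r_0}(\det g_2)^{-p_0}$. Hence $\theta(\Phi_x,\Phi')$ has degree $r/g$ in each row of $x$ and degree $p/g$ in each column. That is, it is a section of $-K_Y/g$.

To see that it gives a section of $-K_X/g$, it suffices to show that $\partial_{\Phi_x,\Phi'}$ has corank at least $(n-1)/g$ when $x=(a+t)uv+uvb$. Here $u$ is a column of ones and $v$ is a row of ones. Write $\Phi'=\left(\begin{smallmatrix}a'&x'\\0&b'\end{smallmatrix}\right)$, take $U_1=um$ with $m$ a row vector, and impose
$$v U_2=-m,\qquad v(t+b)U_2=ma',\qquad vU_3=0,\qquad vbU_3=mx'.$$
These $2p_0+2r_0$ equations make the two upper blocks of $\partial U$ vanish, and they imply that $v$ annihilates the lower right block. So the kernel has dimension at least
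$$p_0+r(p_0+r_0)-2(p_0+r_0)-(r-1)r_0=rp_0-p_0-r_0=(n-1)/g.$$

By \eqref{euclid}, the polynomial $\theta(\Phi(G),\cdot)$ is nonzero and determines the set of eigenvalues of $G$. Hence the projective classes of these polynomials form a family of dimension $g-1$. The same holds for $\theta(\Phi(G)+\epsilon\Phi_0,\cdot)$ with $\epsilon$ general. Since $\theta$ is homogeneous in $(\Phi,\Phi')$, claim (3) follows from \eqref{perturb}.
\end{proof}

\section{Main Theorem}\label{main}

Theorem \ref{ThA} will be deduced from the next statement. Its first part covers other elements of $W$, and its other two parts involve no map at all.

\begin{theorem}\label{ThB}
Suppose that $\frac1p+\frac1q+\frac1r<1$, and let $X$ have a regular marking $\rho$.
\begin{itemize}
\item[(1)] If $\rho$ is given by an eigenvector of $w\in W$, then $h(f_w)\ge\log\lambda(w)$.
\item[(2)] The image of $\Theta$ has dimension $g-1$, and generically $\Ker d\Theta=\sigma(\Omega_X)$.
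\item[(3)] Every nonzero distribution $\cF$ with $c_1(\cF)\in\Q K_X$ contains $\Ker d\Theta$.
\end{itemize}
\end{theorem}

\section{Proof of the entropy bound}\label{entropy}

We prove Theorem \ref{ThB} (1). Entropy is understood as in \cite{DS}. It is at least the entropy on any compact invariant set along which the map is regular, and we construct such a set.

In $\PP^2$ with coordinates $(t:u:v)$ take
$$A_i=(-a_i:1:0),\qquad B_j=(-b_j:0:1),\qquad C_k=(c_k:1:1),$$
and $x_{ij}=t+a_iu+b_jv$. The morphism of Lemma \ref{plane} sends $C_k$ to $P_k$. The line and the conic of that lemma lie in $uv=0$, so the fibre over $P_k$ is the reduced point $C_k$. We thus get a morphism to $X$ from the blowup of all $p+q+r$ points, and pullback by it is the embedding \eqref{embed}. Let $F\subset X$ be its image, a projective surface.

\begin{lemma}
The map $f_w$ is an isomorphism near $F$, and $f_w(F)=F$.
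\end{lemma}

\begin{proof}
We check that each of the maps composing $f_w$ in \ref{weyl} is an isomorphism near $F$ and carries $F$ to the corresponding surface of its target. For the Cremona involution this holds because $F$ lies over $Y$ and its construction is symmetric in the rows.

The other maps are isomorphisms, so it is enough to describe $F$ without making choices. Put $v=1$ and $t+a_pu=z+a_p$. On $F$ we have
$$y_{ij}=(1-u)+u\,\frac{z+a_i+b_j}{z+a_p+b_j}.$$
Let $\gamma_i(z)$ be a vector of polynomials of degree $r$ that parametrizes $C$ in the $i$-th factor, and let $o_i$ be its leading coefficient. Then $F$ is the closure of the set of points
$$\bigl([\gamma_1(z)+\mu o_1],\dots,[\gamma_{p-1}(z)+\mu o_{p-1}]\bigr),\qquad z,\mu\in\C\ \text{general}.$$
This description does not involve the order of the points or of the factors. It is also unchanged by an affine change of $z$.
\end{proof}

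The automorphism $f_w|F$ lifts to the minimal resolution $\widetilde F$ of the normalization of $F$. By the lemma, the restriction map $\Pic X\to H^2(\widetilde F,\Z)$ is equivariant. It is injective because \eqref{embed} is injective. So $\lambda(w)$ is an eigenvalue on $H^2(\widetilde F)$, and the entropy on $\widetilde F$ is at least $\log\lambda(w)$ by Yomdin's theorem \cite{Yo}.

The map $\widetilde F\to F$ is an isomorphism outside an invariant algebraic subset of dimension at most one, on which the entropy is zero. By the variational principle, $h(f_w|F)\ge\log\lambda(w)$. This proves Theorem \ref{ThB} (1).

\section{Proof of Theorem \ref{ThB} when $q\ge4$ or $p,q\ge3$}\label{large}

Parts (2) and (3) reduce to the following statement.

\begin{proposition}\label{core}
Let $X$ be as in Theorem \ref{ThB}.
\begin{itemize}
\item[(1)] A line bundle with class in $\Q K_X$ has no nonzero map to $T_X$.
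\item[(2)] A nonzero distribution $\cF$ with $c_1(\cF)\in\Q K_X$ contains $\sigma(\Omega_X)$.
\end{itemize}
\end{proposition}

Indeed, for sections $\theta_0,\theta_1$ of $-K_X/g$, part (1) gives $\sigma(\theta_0d\theta_1-\theta_1d\theta_0)=0$. Hence $\sigma(\Omega_X)\subset\Ker d\Theta$. The two inequalities of Proposition \ref{sigma} must then be equalities, and Theorem \ref{ThB} (2) and (3) follow.

\begin{setup}\label{blocks}
{\rm Projections to affine type}
\end{setup}

Transposing the matrix does not change $X$ in codimension one, so we assume $p\le r$. To prove Proposition \ref{core} we may also contract some of the $E_k$, since the hypotheses on the classes survive. If $(p,r)=(2,3)$, we contract down to $q=6$. The complement of $C$ is then a good surface, because all vectors of square $-2$ in an affine root lattice are roots. Lemma \ref{key} (2) settles this case.

Otherwise we are in one of five cases.
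$$\begin{array}{c|c|c|c}
\text{case}&\text{range}&(p',q',r')&d\\\hline
\mathrm{I}&p\ge3,\ q\ge3&(3,3,3)&1\\
\mathrm{II}&p=2,\ q\ge4&(2,4,4)&1\\
\mathrm{III}&p=2,\ q=3&(2,3,6)&2\\
\mathrm{IV}&p=3,\ q=2&(3,2,6)&3\\
\mathrm{V}&p\ge4,\ q=2&(4,2,4)&2
\end{array}$$
In each of them $p'\le p$, $q'\le q$ and $r'\le r$. We contract down to $q=q'$. Every $p'\times r'$ block of the matrix then gives a rational map
$$\pi:X\dashrightarrow X'$$
with irreducible general fibre, where $X'$ has the affine type $(p',q',r')$. When working with one block, we number its rows and columns first.

Let $S$ be a good surface and $S^{[d]}$ its Hilbert scheme of $d$ points. Let $\Sigma\subset S^{[d]}$ be open, with complement of codimension at least two. Ordering the reduced subschemes in $\Sigma$ gives an open set $\widetilde\Sigma\subset S^d$, whose complement also has codimension at least two. Note that $K_\Sigma$ is trivial and $H^0(\Sigma,\OO)=\C$.

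We call a vector bundle on $\Sigma$ {\it neutral} if its pullback to $\widetilde\Sigma$ has a filtration whose quotients are line bundles $\cN_1\boxtimes\dots\boxtimes\cN_d$ with all $\cN_\nu$ of degree zero. Neutral bundles are closed under extensions, duals, and tensor, symmetric and exterior products.

\begin{definition}\label{test}
A {\it test variety} for $\pi$ is a morphism $\iota:\Sigma\to X$, with $\Sigma$ as above, such that $\pi$ is a smooth morphism on a neighbourhood $X^\circ$ of the image, $\iota'=\pi\circ\iota$ is an immersion, and the following hold.
\begin{itemize}
\item[(T1)] $\iota^*T_{X/X'}$ is neutral.
\item[(T2)] The normal bundle $N'$ of $\iota'$ is either trivial, or the sum of a trivial bundle and $\mathfrak{sl}(\cV)$ for a neutral bundle $\cV$ of rank two.
\item[(T3)] Let $\cD$ be a neutral line bundle pulled back from $X'$. If $\cD$ has a nonzero section, it is trivial. If $\cV$ occurs, then $\cD\otimes\Sym^{2j}\cV\otimes(\det\cV)^{-j}$ has no nonzero section for $j>0$.
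\item[(T4)] No nonzero section of the trivial summand of $N'$ lifts to $\iota'^*T_{X'}$. If $\cV$ occurs, the inclusion $\mathfrak{sl}(\cV)\subset N'$ does not lift either.
\end{itemize}
\end{definition}

\begin{setup}
{\rm Leading terms along a test variety}
\end{setup}

Fix a test variety. Let $\Sigma\to V$ be any immersion into a smooth variety, with neutral normal bundle $N$. Both $\iota$ and $\iota'$ are examples. A nonzero section $s$ of a vector bundle $\cB$ on $V$ has a lowest order term $\ini(s)$ along $\Sigma$, which is a nonzero homogeneous polynomial map $N\to\cB|\Sigma$. Taking leading terms respects tensor products and homogeneous relations.

A saturated subsheaf $\cG\subset\cB$ of rank $m$ is defined by a section $\tau_{\cG}$ of $\bigwedge^m\cB\otimes(\det\cG)^{-1}$ without zeros in codimension one. For general $y\in N$, the decomposable vector $\ini(\tau_{\cG})(y)$ defines a subspace $\cG_y$. This is the limit of $\cG$ along arcs with normal direction $y$.

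We call $\cG$ {\it small} if there are subbundles $\cB_0\subset\cB_1\subset\cB|\Sigma$ such that
$$\cB_1/\cB_0\text{ is neutral},\qquad\cG_y\subset\cB_1,\qquad\cG_y\cap\cB_0=0.$$
Tensor and exterior products of small sheaves are small.

\begin{lemma}\label{dich}
Let $\cT$ be a bundle on $\Sigma$ containing $T_\Sigma$ with neutral quotient, and let $\cW$ be neutral. Let $\cW\to\bigwedge^m\cT$ be a nonzero polynomial map with decomposable values. Then the subspace $G$ defined by a general value either contains $T_\Sigma$ or meets it in zero.
\end{lemma}

\begin{proof}
Put $e=\dim(G\cap T_\Sigma)$. The map induces a nonzero polynomial map to $\bigwedge^eT_\Sigma\otimes\bigwedge^{m-e}(\cT/T_\Sigma)$, whose first tensor factor defines $G\cap T_\Sigma$. On $\widetilde\Sigma$ the tangent bundle is $T_1\oplus\dots\oplus T_d$. By Lemma \ref{key} (2), every component in which some $T_\nu$ occurs to the first exterior power vanishes.

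Hence $G\cap T_\Sigma$ is invariant under $\prod SL(T_\nu)$, so it is the sum of some of the $T_\nu$. Everything is defined on $\Sigma$, so the set of these indices is invariant under the symmetric group. It is therefore empty or full.
\end{proof}

\begin{lemma}\label{base}
There is no nonzero distribution $\cG$ on $X'$ such that $\iota'^*\det\cG$ is neutral and $\cG_y\cap T_\Sigma=0$.
\end{lemma}

\begin{proof}
Suppose that $\cG$ is one, of rank $l$, and put $\cD=\iota'^*(\det\cG)^{-1}$. Then $\ini(\tau_{\cG})$ projects to a nonzero section
$$\bar\tau\in H^0\bigl(\Sigma,\cD\otimes\Sym^jN'^\vee\otimes\textstyle\bigwedge^lN'\bigr).$$
By (T2), the tensor bundles of $N'$ are associated with $\PP(\cV)$ and representations of $PGL_2$. If $\cV$ does not occur, read the trivial group instead. By (T3), $\cD$ is trivial and $\bar\tau$ comes from an invariant vector. So contraction with $\bar\tau$,
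$$N'^\vee\to\Sym^jN'^\vee\otimes\textstyle\bigwedge^{l-1}N',$$
comes from a nonzero map of representations. It is therefore a projection $N'^\vee\to N_1^\vee$ followed by a split injection, where $N_1\subset N'$ comes from a nonzero subrepresentation.

Consider the class in $H^1(\Sigma,N'^\vee\otimes T_\Sigma)$ of the extension
$$0\to T_\Sigma\to\iota'^*T_{X'}\to N'\to0.$$
Its contraction with $\bar\tau$ is the first obstruction to lifting $\bar\tau$ from $\bigwedge^lN'$ to $\bigwedge^l\iota'^*T_{X'}$. This obstruction vanishes, since $\ini(\tau_{\cG})$ is a lift. Hence the extension splits over $N_1$, contrary to (T4).
\end{proof}

\begin{lemma}\label{kill}
Let $\cG\subset\cB$ be a small sheaf on $X^\circ$ with $\iota^*\det\cG$ neutral. Then every bundle map $\mu:\cB\to\pi^*T_{X'}$ vanishes on $\cG$.
\end{lemma}

\begin{proof}
Let $\cG'\subset T_{X'}$ be the smallest distribution with $\mu(\cG)\subset\pi^*\cG'$, and suppose that its rank $l$ is positive. We show that $\cG'$ contradicts Lemma \ref{base}.

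Let $m$ be the rank of $\cG$. Applying $\mu$ to one factor of $\tau_{\cG}$ gives a regular section $s$ of
$$\cB'\otimes\pi^*T_{X'},\qquad\cB'=\textstyle\bigwedge^{m-1}\cB\otimes(\det\cG)^{-1}.$$
Generically $s$ is the map $\mu|\cG$, viewed as an element of $\cG^\vee\otimes\pi^*T_{X'}$, and $\cG^\vee\subset\cB'$ is small. Let $\cW$ be the corresponding neutral subquotient of $\cB'|\Sigma$.

Let $V$ be the $l$-fold fibre product of $X^\circ$ over $X'$. It is smooth and irreducible, and the diagonal immersion $\Sigma\to V$ has a neutral normal bundle $N$. Let $s_1,\dots,s_l$ be the pullbacks of $s$ to $V$. Put $u_i=s_1\wedge\dots\wedge s_i$, taking the tensor product in $\cB'$ and the exterior product in $T_{X'}$. By the minimality of $\cG'$, all the $u_i$ are nonzero.

By smallness, $\ini(u_i)$ induces a nonzero polynomial map
$$N\oplus(\cW^\vee)^{\oplus i}\to\textstyle\bigwedge^i\iota'^*T_{X'}.$$
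The Pl\"ucker and incidence relations pass to leading terms. So general values of these maps define a flag $G_1\subset\dots\subset G_l$ with $\dim G_i=i$. By Lemma \ref{dich}, $\dim(G_i\cap T_\Sigma)$ is $0$ or $2d$. It increases by at most one at each step, so it is always $0$.

Since $V\to X'$ is smooth and $\tau_{\cG'}$ has no zeros in codimension one, we have $u_l=u\otimes\tau_{\cG'}$ with $u$ regular. Thus $G_l$ is the limit of $\cG'$ in a general normal direction, and it meets $T_\Sigma$ in zero.

Finally, $\ini(u)$ gives a nonzero section of $\iota'^*\det\cG'$ tensored with a neutral bundle. The image of $\ini(\tau_{\cG'})$ in $\bigwedge^lN'$ gives one for the inverse line bundle. By Lemma \ref{key} (1), $\iota'^*\det\cG'$ has degree zero on each factor of $S^d$, so it is neutral.
\end{proof}

\begin{proposition}\label{reduce}
If every block has a test variety, then Proposition \ref{core} holds.
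\end{proposition}

\begin{proof}
For each test variety $\iota^*K_X$ is neutral, since $K_\Sigma$ is trivial and the normal bundle is neutral. Hence so is the pullback of every line bundle with class in $\Q K_X$. The cross ratios $x_{ij}x_{kl}/x_{il}x_{kj}$ generate the function field of $X$, so the subsheaves $\pi^*\Omega_{X'}$ together span $\Omega_X$ generically. Part (1) now follows from Lemma \ref{kill}, applied to a line bundle $\cG=\cB$.

For (2), fix a block and apply Lemma \ref{dich} to $\ini(\tau_{\cF})$, with $\cW=N\oplus\iota^*\det\cF$. There are two possibilities.
\begin{itemize}
\item[(a)] $\cF_y\cap T_\Sigma=0$. Then $\cF$ is small, and Lemma \ref{kill} gives $d\pi(\cF)=0$.
\item[(b)] $\cF_y\supset T_\Sigma$. Then the annihilator $\cF^\perp\subset\Omega_X$ is zero or small, since its limit lies in the conormal bundle. Lemma \ref{kill} gives $d\pi(\sigma(\cF^\perp))=0$. By skew-symmetry, $\sigma(\pi^*\Omega_{X'})\subset\cF$.
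\end{itemize}
As $\cF\ne0$, some block is of type (b). Change one of its rows or columns. The bivector is nonzero on the part common to the two blocks, so $\cF$ has nonzero projection to that part. The new block is therefore not of type (a). It follows that all blocks are of type (b), and $\sigma(\Omega_X)\subset\cF$.
\end{proof}

\begin{setup}\label{surfaces}
{\rm The surfaces in cases I, II and V}
\end{setup}

Let $(m_1,m_2)$ be very general in case I. In cases II and V let $m_1=0$ and let $m_2$ be very general. On the plane cubic parametrized by $(t,t^3)$, take the points $A_i,B_j,C_k$ with parameters
$$a_i'=a_i+m_1,\qquad b_j'=b_j+m_2,\qquad c_k'=c_k-m_1-m_2.$$
Blow up those with $i\le p'$, $j\le r'$ and $k\le q'$, and define $\ell_1,\ell_2,\ell_3$ using these points. Then contract the line $\ell_1$ in case II and the line $\ell_3$ in case V. The result $\bar S$ has $K^2=0$, and $\delta$ is the primitive isotropic vector of the affine root lattice $L'=\langle\ell_1,\ell_2,\ell_3\rangle^\perp$.

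The restriction of a class $\alpha\in\delta^\perp$ to $C$ is
\begin{equation}\label{period}
\rho(\alpha)+m_1\,\alpha\cdot(\ell_1-\ell_3)+m_2\,\alpha\cdot(\ell_2-\ell_3),
\end{equation}
where $\rho$ is extended as in \ref{matrix}. Such an $\alpha$ is orthogonal to $\ell_1+\ell_2+\ell_3$ and to the contracted line. So \eqref{period} can vanish only if $\alpha\in L'$ and $\rho(\alpha)=0$. By regularity, $S$ is good.

The derivative of \eqref{period} in any nonzero direction of the free parameters is nonzero, but it vanishes on $L'$. Lemma \ref{key} (3) therefore gives:
\begin{equation}\label{KS}
\text{moving the free parameters deforms $S$ nontrivially to first order.}
\end{equation}

\begin{setup}\label{caseone}
{\bf Test varieties in cases I and II}
\end{setup}

Take $\Sigma=S$, and define $\iota$ by
\begin{equation}\label{det}
x_{ij}=\det(s,A_i,B_j)/(a_i'-b_j'),\qquad s\in\PP^2.
\end{equation}
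At the point of the cubic with parameter $t$, this equals $\pm(t-a_i')(t-b_j')(t+a_i'+b_j')$, with a constant sign. So $C_k$ maps to $P_k$. By Lemma \ref{plane}, the fibre of $\iota'$ through $C_k$ is a reduced point. Hence $\iota$ lifts to a morphism $S\to X$ with $\iota^*E_k=C_k$.

Its image avoids the proper transforms of the fibres of $\pi$ through the $P_k$. Over $Y$ and off these fibres, $\pi$ is smooth, with relative tangent bundle $T_{Y/Y'}(-\sum E_k)$.

{\it Condition} (T1). We write the argument with $d$ points $s_1,\dots,s_d\in\PP^{d+1}$, because it will be used again with $d=2$. For a class $D$ on $S$ write $D^{(d)}=D\boxtimes\dots\boxtimes D$. Let $H$ be the hyperplane class and put $\cH=H^{(d)}$. Then $\iota^*D_{ij}=(H-A_i-B_j)^{(d)}$, where the curves outside the block are omitted.

By the Euler sequence of the toric variety $Y$, the bundle $\iota^*T_{Y/Y'}$ has a filtration with the following quotients. There is a copy of $\cH$ for each entry with $i>p'$ and $j>r'$. For each column $j>r'$ there is the bundle
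\begin{equation}\label{column}
\Bigl(\bigoplus_{i\le p'}(H-A_i)^{(d)}\Bigr)\Big/\,\OO\cdot(x_{ij})_i,
\end{equation}
and there is a similar bundle for each row $i>p'$.

In case II, \eqref{column} is the line bundle $H+\ell_1$. Otherwise $p'=d+2$, and the $A_i$ form a basis, with dual basis $A_i^*$. Send $(y_i)$ to the values of the linear form $\sum(a_i'-b_j')y_iA_i^*$ at $B_j,s_1,\dots,s_d$. This kills $(x_{ij})_i$, and gives a regular, generically bijective map from \eqref{column} to
$$\cH\oplus\bigoplus_{\nu=1}^d\cH\otimes\mathrm{pr}_\nu^*\Bigl(H-\sum_{i\le p'}A_i\Bigr).$$
The two bundles have the same determinant, so the map is an isomorphism. The class $H-\sum A_i$ has degree zero. Hence (T1) holds as soon as $\cH-\sum\iota^*E_k$ is neutral. In cases I and II this class is $\ell_3$, which has degree zero.

{\it Conditions} (T2)--(T4). Let $\mathcal S$ be the total space of the surfaces $S$ as the $p'-1$ free parameters vary. Then $\dim\mathcal S=\dim X'$, and we claim that $\mathcal S\to X'$ is dominant.

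Put $b'=b_{r'}'$. On the exceptional curve $B_{r'}$, after scaling, the columns $j<r'$ of the block are $(a_i'+b_j'+b')_i$. The last column runs over the line spanned by
$$(a_i'+2b')_i\quad\text{and}\quad\bigl(1/(a_i'-b')\bigr)_i.$$
In case II this line is the whole of $\PP^1$. In case I, if $m_1+2m_2$ is fixed and $m_1-m_2$ varies, these lines sweep out $\PP^2$. So the closure of the image contains the hypersurface where the first $r'-1$ columns lie on the cuspidal curve. The image is not contained in this hypersurface, by Lemma \ref{plane} applied to those columns, after transposing in case I. This proves the claim.

The Jacobian of $\mathcal S\to X'$ thus restricts to a nonzero section of
$$-\iota'^*K_{X'}=r'\ell_1+p'\ell_2+(p'r'-p'-r')\ell_3$$
on $S$. This bundle has degree zero, so the Jacobian vanishes nowhere on $S$. Therefore $\iota'^*T_{X'}\cong T_{\mathcal S}|S$, and $\iota'$ is an immersion with trivial normal bundle. Condition (T3) is Lemma \ref{key} (1), and (T4) is \eqref{KS}.

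\section{Proof of Theorems for all $q\ge2$}\label{small}

It remains to construct test varieties in cases III, IV and V. For a line bundle $D$ on $\bar S$, let $[D]$ be the line bundle on $S^{[d]}$ with fibre $\det H^0(Z,D|Z)$ at $Z$. Then $[D]=D^{(d)}+[0]$, where $D^{(d)}$ is pulled back from the symmetric product.

Suppose that $d=2$ and $|D|$ is a ruling, or that $d=3$ and $|D|$ is a birational morphism to $\PP^2$. Then the subschemes lying on a member of $|D|$ form a prime divisor of class $[D]$, which we denote by the same symbol.

\begin{setup}\label{conf}
{\rm Configuration spaces}
\end{setup}

We describe $X'$ by means of points $Q_l$ on a surface $R$ and the following bundles.
$$\begin{array}{c|c|c|c|c}
\text{case}&R&\cL&\cE&\cN\\\hline
\mathrm{III}&\PP^2&\OO(2)&\OO(1)\oplus\OO(2)&\OO\\
\mathrm{IV}&\PP^2&\OO(2)&\cL^{\oplus3}&\OO\\
\mathrm{V}&\PP^1\times\PP^1&\OO(2,1)&\cL^{\oplus4}&\OO\text{ and }\OO(1,-1)
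\end{array}$$
In each case $M$ will be a space of tuples of lines $y_l\subset\cE_{Q_l}$, modulo $\Aut\cE$.

{\it Case} III. Let $Q_1,\dots,Q_{r+3}\in\PP^2$ be the Gale transform of the blown-up points (cf.~\cite{DO}). Thus
$$\PP^{r-1}=\PP\Bigl(\bigoplus_l\OO(1)_{Q_l}\Big/H^0(\OO(1))\Bigr),$$
and the blown-up points come from the summands. A line $y_l$ has a slope in $\OO(1)_{Q_l}\cup\{\infty\}$. Consider the tuples with at most one infinite slope whose finite slopes are not the values of a linear form. Modulo $\Aut\cE$ they form an open subset of $X$, on which the $l$-th exceptional divisor is the locus where the $l$-th slope is infinite. The map $\pi$ forgets all but nine of the lines. Let $M\subset X'$ be the corresponding open set for these nine.

Gale transformation transposes the coordinate matrix. So the $Q_l$ are the points of \ref{matrix} for the lists $(a_i),(c_k),(b_j)$, in this order. They lie on a cuspidal cubic, and the blowup $\bar S$ of the nine retained points gives a good surface $S$.

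{\it Cases} IV {\it and} V. Divide $x$ entrywise by $P_1$. The columns of $(I_p\mid x/P_1)$ form a configuration of $p+r$ points of $\PP^{p-1}$. The configurations with at most one vanishing maximal minor, modulo $PGL_p$, form an open subset of the blowup of $Y$ at $P_1$. Here $E_1$ is the locus where the first minor vanishes, and the $D_{ij}$ are given by the adjacent minors. This follows from the three-term Pl\"ucker relations: in Pl\"ucker coordinates, the $2\times2$ minors of $x/P_1$ are the first minor times the minors at distance two from it.

Let $M$ be this space of configurations for the block. Its blowup at $P_2$ is an open subset of $X'$.

In case IV let $Q_1,\dots,Q_{r+3}\in\PP^2$ be the configuration $P_2$. These are the points of \ref{matrix} for the lists $(c_2,c_1),(a_i),(b_j)$. Again $\pi$ forgets all but nine points, and their blowup gives a good surface.

In case V we use the surface of \ref{surfaces}, with its rulings $F_k=H-C_k$ for $k=1,2$. Contract the four curves $F_1-A_i$ and the four curves $B_j$ to points $Q_1,\dots,Q_8$. Since $\bar S$ has no curve of square less than $-1$, the result is $R=\PP^1\times\PP^1$, with
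$$\OO(1,0)=F_1,\qquad\OO(0,1)=2F_1+F_2-\sum A_i.$$

\begin{setup}\label{map}
{\rm The map from the Hilbert scheme}
\end{setup}

A general subscheme $Z\subset R$ of length $d$ is the zero scheme of a section $\varphi$ of $\cE$, unique up to $\Aut\cE$. In case III it consists of a line and a conic. In cases IV and V it is a basis of $U=H^0(I_Z\otimes\cL)$. Define
$$\iota_0:S^{[d]}\dashrightarrow M,\qquad Z\mapsto(y_l)_l,\quad y_l=\C\varphi(Q_l).$$

Let $E$ be the divisor $[\OO(1)]$ in case IV, the divisor $[\OO(1,0)]$ in case V, and zero in case III. For $Z\in E$, all sections in $U$ are divisible by the equation of the line containing $Z$. So $\iota_0$ contracts $E$ to one point, which is $P_2$ in case IV. At a general point of the divisor $Q_l^{(d)}$, the vector $\varphi(Q_l)$ vanishes to first order, so $y_l$ is still defined there.

Let $J$ be a set of $h^0(I_Z\otimes\cL)$ indices. Let $D_J\subset M$ be the divisor on which a nonzero element of $H^0(\cE^\vee\otimes\cL)$ annihilates all $y_l$ with $l\in J$. It is a maximal minor in cases IV and V, and the hyperplane through the other five points in case III. Its pullback is the prime divisor
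\begin{equation}\label{minors}
\iota_0^*D_J=\Bigl[\cL-\sum_{l\in J}Q_l\Bigr].
\end{equation}
In case III the exceptional divisors pull back to $[\OO(1)-Q_l]$.

All these prime divisors are distinct, and no conic contains seven of the $Q_l$ in case III. So $\iota_0$ is a morphism to $M$ on an open set $\Sigma$ whose complement has codimension at least two.

In case III we have $-K_M=6h_1-4\sum e_l$, which pulls back to $2\delta^{(2)}$. In cases IV and V put $n'=\dim M$. Then $-K_M=\sum D_{ij}-(n'-1)E_1$ pulls back to
$$(p'+r')[\cL]-p'\sum Q_l^{(d)}=p'\delta^{(d)}+(n'-1)E.$$
Since $\delta$ is trivial on $S$, in all three cases
\begin{equation}\label{canon}
\det\iota_0^*T_M\cong\OO\bigl((\dim M-1)E\bigr).
\end{equation}

In cases III and IV we define $\iota:\Sigma\dashrightarrow X$ by the same recipe as $\iota_0$, using all $r+3$ points. In case V, map the plane to a quadric in $\PP^3$ by $|F_1+F_2|$, and put
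\begin{equation}\label{dettwo}
x_{ij}=\det(s_1,s_2,A_i,B_j)/(a_i'-b_j')\qquad(i\le p,\ j\le r).
\end{equation}
If $s_1,s_2$ lie on a line of the ruling $F_1$, projection from that line is the ruling $F_2$. In the plane, $F_2$ is the projection from $C_2$. So \eqref{dettwo} then agrees, up to scaling, with \eqref{det} at $s=C_2$. Thus \eqref{dettwo} contracts $[F_1]$ to $P_2$, and likewise $[F_2]$ to $P_1$.

On the block, \eqref{dettwo} and $\iota_0$ both pull $D_{ij}$ back to $[F_1+F_2-A_i-B_j]$, by \eqref{minors}. Their cross ratios therefore differ by constants. Both send $[F_2]$ to $P_1$, so they coincide. In particular $\iota_0(E)=P_2$ in case V as well.

\begin{setup}\label{normal}
{\rm The normal bundle}
\end{setup}

For each $\cN$ in the table of \ref{conf}, put
$$\cV_{\cN}=H^1(I_Z\otimes\cN)=H^0(Z,\cN|Z)/H^0(R,\cN),\qquad\cM_{\cN}=\cN\otimes K_R^{-1}.$$
The $\cV_{\cN}$ are neutral bundles on $\Sigma$. Their ranks are $1$ in case III, $2$ in case IV, and $1$ and $2$ in case V. We write $\cV$ for the one of rank two.

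\begin{lemma}\label{N}
The map $\iota_0$ lifts to an immersion $\iota':\Sigma\to X'$ with normal bundle $N'=\bigoplus_{\cN}\End(\cV_{\cN})$. In cases IV and V we have $\iota'^*E_2=E$.
\end{lemma}

In the proof we remove from $\Sigma$ finitely many points and proper closed subsets of the divisors $Q_l^{(d)}$.

\begin{proof}
{\it Step $1$: the tangent spaces $T_l$ of $\PP(\cE_{Q_l})$ at $y_l$.} By Serre duality there is a universal extension on $R$,
$$0\to\cK\to\mathcal P\to I_Z\to0,\qquad\cK=\bigoplus_{\cN}\cV_{\cN}\otimes\cM_{\cN}^{-1}.$$
For general $Z$, the map $\mathcal P\to I_Z$ is $\varphi:\cE^\vee\to I_Z$. In case III this is the Koszul resolution, valid for every $Z$. In case IV it is the resolution $0\to\OO(-3)^2\to\OO(-2)^3$ of three points. In case V we may take $Z=\{(0,0),(\infty,\infty)\}$ in coordinates $(x,u)$. Then $U=\langle x,x^2,u,xu\rangle$, with two relations of bidegree $(1,0)$ and one of bidegree $(0,1)$.

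Dualizing gives an exact sequence
$$0\to\OO\xrightarrow{\varphi}\cE\xrightarrow{\psi}\cK^\vee,$$
and $\psi$ identifies $T_l$ with $\cK^\vee_{Q_l}$ for general $Z$. We claim that outside $Q_l^{(d)}$ this extends to an isomorphism
\begin{equation}\label{tangent}
T_l\cong\cK_{Q_l}^\vee(E).
\end{equation}

Only cases IV and V need proof. There $\cK\otimes\cL$ is acyclic, so $U=H^0(\mathcal P\otimes\cL)$ for every $Z$. Evaluation at $Q_l$ gives a regular map
$$T_l^\vee=\Ker\bigl(U\otimes\cL_{Q_l}^{-1}\to\C\bigr)\longrightarrow\cK_{Q_l}.$$
Let $Z\in E$ lie on the line $\ell$. The equation of $\ell$ lifts to $\mathcal P$, since $H^1(\cK(\ell))=0$, and all sections of $\mathcal P\otimes\cL$ are multiples of this lift. So our map vanishes along $E$. Its determinant has class
$$[\cL]+\sum_{\cN}[\cN]=(p'-1)E$$
on $R^{[d]}$, and its source has rank $p'-1$. After division by the equation of $E$ it is therefore an isomorphism. This proves \eqref{tangent}.

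{\it Step $2$: a map to $N'(E)$.} Let $\kappa$ be the equation of the anticanonical curve $C\subset R$. The class $\cN+\delta$ is $\delta$ or has square $-2$, so it is nontrivial of degree zero on $C$. Hence
$$0\to H^0(\cN)\xrightarrow{\kappa}H^0(\cM_{\cN})\to\bigoplus_l(\cM_{\cN})_{Q_l}\to0$$
is exact. For $Z$ disjoint from $C$ we get a surjection
\begin{equation}\label{eta}
\bigoplus_l(\cM_{\cN})_{Q_l}\to\cV_{\cN},\qquad(G(Q_l))_l\mapsto(G/\kappa)|Z.
\end{equation}
Its kernel is the image of $H^0(I_Z\otimes\cM_{\cN})$, on which evaluation at the $Q_l$ is injective. Together with \eqref{tangent}, this gives a surjection $\eta:\bigoplus T_l\to N'(E)$.

The map $\eta$ stays regular and surjective at a general point of $Q_l^{(d)}$. Indeed, the summands other than $T_l$ correspond to sections with $G(Q_l)=0$. For these $G/\kappa$ is regular on the exceptional curve $Q_l$, and they already span $\cV_{\cN}$. On the summand $T_l$, the simple pole of $G/\kappa$ is cancelled by the simple zero of $\varphi(Q_l)$.

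Let $\dot\varphi$ be a first order variation of $\varphi$ that comes from moving a general $Z$, or from $\End\cE$. The corresponding vector of $\bigoplus T_l$ is $(\psi\dot\varphi(Q_l))_l$, and $\psi\dot\varphi=-\dot\psi\varphi$ vanishes on $Z$. So $\eta$ descends to a surjection
$$\eta:\iota_0^*T_M\to N'(E)$$
which kills the image of $T_\Sigma$. If $\psi\dot\varphi$ vanishes at all the $Q_l$, then it is zero, so $\dot\varphi\in\C\varphi$ and $Z$ does not move. Thus $d\iota_0$ is generically injective.

{\it Step $3$: determinants.} The kernel $\cT$ of $\eta$ has rank $2d$. By \eqref{canon}, its determinant is $\OO((2d-1)E)$. As $E$ is contracted to a point, $d\iota_0$ induces a map
$$T_\Sigma(-\log E)\to\cT(-E).$$
Both sides have determinant $\OO(-E)$, so this generically injective map is an isomorphism. This finishes case III.

In cases IV and V it shows that $\iota_0$ is an immersion off $E$, and that its derivative transverse to $E$ is nonzero. Hence $\iota_0$ lifts to the blowup at $P_2$, transversally to $E_2$. For a point blowup we have $\iota'^*T_{X'}(-\log E_2)=\iota_0^*T_M(-E)$. So $\iota'$ is an immersion with normal bundle $N'$.
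\end{proof}

\begin{setup}
{\bf Test varieties in cases III, IV and V}
\end{setup}

Lemma \ref{N} gives (T2). We check the other three conditions.

{\it Condition} (T3). By \ref{map}, $\Pic X'$ is generated by divisors that pull back to classes $[D]$ with $\deg D=d$. A neutral $\cD$ is therefore of the form $D^{(d)}$ with $\deg D=0$. If it has a nonzero section, then $D$ is trivial by Lemma \ref{key} (1), and so is $\cD$.

Now consider a nonzero section of $\cD\otimes\Sym^{2j}\cV\otimes(\det\cV)^{-j}$ with $j>0$. On $\widetilde\Sigma$, let $\varepsilon_\nu\in\cV$ be given by a local generator of $\cN$ at $s_\nu$ and by zero at the other points.

In case IV the bundle $\cV$ is trivial on $\widetilde\Sigma$, with the relation $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. So $\cD$ is trivial, and the section is $\Pi/(\varepsilon_1\wedge\varepsilon_2)^j$ for a constant binary form $\Pi$ of degree $2j$.

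In case V our bundle splits on $\widetilde\Sigma$ into the line bundles $(D+i\cN)\boxtimes(D-i\cN)$, where $|i|\le j$ and $\cN=\OO(1,-1)$. Since $\cN$ has infinite order in $\Pic S$, only $i=0$ contributes. So the section has the same shape, with $\Pi$ a multiple of $(\varepsilon_1\varepsilon_2)^j$.

Let $\epsilon$ be a local equation of the exceptional divisor over the diagonal $s_1=s_2$. There $\cV$ has the basis $\varepsilon_1+\varepsilon_2$, $\epsilon(\varepsilon_1-\varepsilon_2)$. Regularity of the section forces $(\varepsilon_1+\varepsilon_2)^j$ to divide $\Pi$. This fails in case V. In case IV the three diagonals give three coprime factors of degree $j$ of a form of degree $2j$, which is also impossible.

{\it Condition} (T4). Let $\Gamma\cong\PP^1$ parametrize the subschemes formed by a general point with a variable tangent direction, together with a further general point if $d=3$. This curve avoids the $Q_l^{(d)}$ and meets the other divisors of \ref{map} at distinct points, so $\Gamma\subset\Sigma$. Each $\cV_{\cN}|\Gamma$ is the sum of $\OO(1)$ and a trivial bundle. For a section of $N'|\Gamma$, let $\chi$ denote the list of its eigenvalues on these summands $\OO(1)$.

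By \eqref{tangent}, there is a generically surjective map
$$\bigoplus_l\cK_{Q_l}^\vee\to\iota'^*T_{X'}$$
near $\Gamma$. On $\Gamma$ its source is a sum of copies of $\OO$ and $\OO(-1)$, so $H^1(\Gamma,\iota'^*T_{X'})=0$. On the other hand $H^1(\Gamma,T_\Sigma)\ne0$, since the divisor of nonreduced subschemes has normal bundle $\OO(-2)$ on $\Gamma$. Hence not every section of $N'|\Gamma$ lifts to $\iota'^*T_{X'}|\Gamma$.

The map \eqref{eta} is onto $H^0(\Gamma,\cV_{\cN})$, because the sections of $\cM_{\cN}$ take arbitrary $1$-jets at the double point and arbitrary values at the further point. So all sections in
$$\Ker\chi=\bigoplus_{\cN}H^0(\Gamma,\cV_{\cN})\otimes H^0(\Gamma,\cV_{\cN}^\vee)$$
do lift.

In cases III and IV, $\chi$ is a single linear form. The sections that lift are thus exactly those in $\Ker\chi$. This space contains neither the identity nor, in case IV, the trace-free diagonal endomorphism. So (T4) holds.

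In case V write $\chi=(\chi_0,\chi_1)$, where $\chi_0$ belongs to $\cN=\OO$. Varying $m_2$ deforms the immersion $\iota'$ and gives a section $\zeta$ of $N'$. By (T3), $\zeta$ is a pair of scalars $(\zeta_0,\zeta_1)$. It lifts over $\Gamma$, since $\Gamma$ deforms with $\Sigma$. It does not lift over $\Sigma$: a lift would trivialize the first order deformation of $S^2$, and hence that of $S$, contrary to \eqref{KS}.

We claim that $\zeta_0\ne0$. On $C$, all eight points $Q_l$ have parameter $m_2$ plus a constant, and the class $\OO(0,1)$ has coordinate sum $3m_2$ plus a constant. So we can choose the coordinate $u$ on the second factor of $R$ such that
$$u(Q_l)=z_l^2,\qquad z_l=t_l-m_2/2,$$
with distinct constants $t_l$. The derivative of $u(Q_l)$ with respect to $m_2$ is $-z_l$.

Let $x_1,x_2$ be the first coordinates of $s_1,s_2$, and put $\beta=(x-x_1)(x-x_2)$. The relation of bidegree $(0,1)$ is the one between the elements $\beta$ and $\beta u$ of $U$. So $\zeta_0$ is computed by applying \eqref{eta} to a form $G$ of bidegree $(2,2)$ with $G(Q_l)=-\beta(Q_l)z_l$.

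Suppose that $\zeta_0=0$. Then $G/\kappa$ takes equal values at $s_1$ and $s_2$. The form $G$ depends only on $x_1$ and $x_2$, so this holds for all $s_1,s_2$ on the two lines $\beta=0$. Hence $G=c\kappa+\beta G_0(u)$ with $c$ constant and $\deg G_0\le2$. But then the nonzero polynomial $G_0(z^2)+z$, of degree at most four, has the eight roots $z_l$. This proves the claim.

The sections of $N'|\Gamma$ that lift are therefore exactly those with $\chi\in\C(\zeta_0,\zeta_1)$. The trace-free diagonal section of $\mathfrak{sl}(\cV)|\Gamma$ has $\chi_0=0$ and $\chi_1\ne0$, so $\mathfrak{sl}(\cV)$ does not lift. A section of the trivial summand that lifts over $\Sigma$ must be a multiple of $\zeta$, hence zero. So (T4) holds.

{\it Condition} (T1). We may now remove a further subset of codimension two from $\Sigma$, as this does not affect (T2)--(T4).

In cases III and IV, the argument of \ref{map} and the equality $\iota'^*E_2=E$ in case IV show that $\iota$ is a morphism along which $\pi$ is smooth. The bundle $\iota^*T_{X/X'}$ is the sum of the $T_l(-E)$ over the forgotten points. By \eqref{tangent} it is a sum of copies of $\cV_{\OO}^\vee$, so it is neutral.

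In case V the chords $A_iB_j\subset\PP^3$ are distinct and do not lie on the quadric. So \eqref{dettwo} defines a morphism to $Y$ outside codimension two. Since $\iota'^*E_1=[F_2]$ and $\iota'^*E_2=[F_1]$, it lifts to $X$, and $\pi$ is smooth along the lift. The computation in \ref{caseone} now applies with $d=2$ and with hyperplane class $F_1+F_2$. The class $\cH-\sum\iota^*E_k$ is trivial on $\widetilde\Sigma$, so (T1) holds.

Every block thus has a test variety in all five cases. Propositions \ref{reduce} and \ref{core} complete the proof of Theorem \ref{ThB}.

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

The marking of $f_w$ is regular by \ref{weyl}, and $f_w$ preserves $|{-}K_X/g|$. So (1) and (2) follow from Theorem \ref{ThB}. For (3), let $\cF$ be preserved by a positive power of $f_w$, and put $c=c_1(\cF)$. We must show that $c\in\Q K_X$, that is, $c\cdot L=0$.

Let $\epsilon(c)$ be the sum of the coefficients of the $h_i$ in $c$. On a general line in one factor, the tangent bundle is nef of degree $r$. So the class of any distribution satisfies $\epsilon\le(p-1)r$. Transporting $\cF$ by the pseudo-isomorphisms of \ref{weyl}, we see that
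\begin{equation}\label{bounded}
\epsilon\text{ is bounded above on the orbit }Wc.
\end{equation}

After conjugating $w$ and moving $c$ in its orbit, we may assume that $w$ is the bipartite Coxeter element. We use the Perron--Frobenius vector as in \cite{Mc02}. Let $\xi$ be the positive combination of the simple roots whose coefficients form the Perron--Frobenius eigenvector of the adjacency matrix. The eigenvalue $\mu$ is greater than $2$, so $\xi\cdot\alpha>0$ for every simple root $\alpha$.

Split $\xi=\xi'+\xi''$ according to the bipartition. Then $w$ preserves the plane spanned by $\xi'$ and $\xi''$, and has trace $\mu^2-2$ on it. Its eigenvectors there, for the eigenvalues $\lambda(w)^{\pm1}$, are
$$v_\pm=\xi'+z^{\pm1}\xi'',\qquad z+z^{-1}=\mu.$$
Hence $\epsilon(v_\pm)>0$, and $\xi$ is a positive combination of $v_+$ and $v_-$. Since $c$ is periodic under $w$, we have $c\cdot v_\pm=0$, and so $c\cdot\xi=0$.

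Suppose that $c\cdot L\ne0$. All coefficients of $\xi$ are positive, so some simple root $\alpha$ has $c\cdot\alpha>0$. The reflected class $c'=c+(c\cdot\alpha)\alpha$ satisfies $c'\cdot\xi>0$. Thus $c'\cdot v_+>0$ or $c'\cdot v_->0$. The orthogonal complement of $v_+,v_-$ is negative definite, so
$$w^jc'=\lambda(w)^j\frac{c'\cdot v_-}{v_+\cdot v_-}\,v_++\lambda(w)^{-j}\frac{c'\cdot v_+}{v_+\cdot v_-}\,v_-+O(1).$$
Therefore $\epsilon(w^jc')$ is unbounded above for $j\in\Z$, contrary to \eqref{bounded}. This proves (3).

If $g=1$, then $\Ker d\Theta=T_X$. So no positive power of $f_w$ preserves a nontrivial distribution, and in particular $f_w$ is primitive. If $g>1$, then $0<g-1<n$, and the map $\Theta$ shows that $f_w$ is not primitive. \qed

\end{document}
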